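\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\vec n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Regularity Theorem for Strain Tensors on Degenerated Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We give a short proof of the theorem of Chen and Yao on the strain tensor equation on a hyperbolic annulus whose Gauss curvature vanishes to first order along one boundary curve. Two components of the rotation field satisfy a system with bounded coefficients, and one energy inequality for this system holds on the whole annulus. No additional smoothness of the surface is required. The density and matching properties of infinitesimal isometries follow.
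\end{quote}

\section{Introduction and Main Results}

Consider a shell whose middle surface is a region $S$ of a surface $M\subset\R^3$. Write $\n$, $g$, $D$, $\Pi=\nabla\n$ and $\kappa$ for the unit normal, the induced metric, its connection, the second fundamental form and the Gauss curvature. A displacement $y=W+w\n$, with $W$ tangential, has a prescribed linear strain $U\in T^2_{\sym}S$ when
\begin{equation}\label{strain}
\sym\nabla y:=\sym DW+w\Pi=U\quad\text{in }S.
\end{equation}
The solutions for $U=0$ are the \emph{infinitesimal isometries}.

Estimates for \eqref{strain} lead to the density and matching properties, from which recovery sequences for thin shells are built. This was carried out in \cite{LMP} for elliptic surfaces, in \cite{HLP} for developable ones and in \cite{Yao} for hyperbolic ones. Chen and Yao \cite{CY} treated hyperbolic annuli with $\kappa=0$ on a boundary curve. They pass to a scalar equation with a coefficient $1/\kappa$ and cut the annulus in two. One part is handled by the theory of \cite{Yao}, and the other by tensor identities in a principal frame and commutators with two vector fields. Their later papers \cite{CY1,CY2} allow $\kappa$ to change sign, on smoother surfaces: the analogue of Theorem \ref{t1} in \cite{CY1} assumes class $C^{m+5}$.

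Here we reprove the three main theorems of \cite{CY}, working in the given coordinates on the whole annulus. We divide only by the normal curvature of the given closed curves, never by $\kappa$. Apart from elementary facts on Sobolev spaces, the one result we quote is the existence of smooth solutions to smooth, strictly hyperbolic equations in two variables.

Several ingredients are known. The equations for the rotation field are classical, see \cite[Section 9.2]{HH} and \cite[Section 2]{Yao}, and the idea of solving them in place of the scalar equation is used in \cite{CY1}. That a transversal derivative of $\kappa$ supplies a coercive term is also the mechanism of \cite[Proposition 2.2]{CY}. It is familiar from symmetric positive systems \cite{F58,Lin} and weakly hyperbolic equations \cite{Ol}. Our contribution is the choice of unknowns and energy that reduces the analysis to Lemma \ref{apriori}. We also choose the Cauchy data so that $y$ is single valued on the annulus, a point not discussed in \cite{CY}.

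We now describe the setting. Let $\T=\R/a\mathbb Z$, $\Omega=\T\times(0,b)$ and $S=\alpha(\Omega)$, where $\alpha=\alpha(t,s):\overline\Omega\to M$ is an imbedding with
\begin{equation}\label{nonchar}
\Pi(\alpha_t,\alpha_t)>0\quad\text{on }\overline\Omega .
\end{equation}
Put $\Gamma_s=\alpha(\T\times\{s\})$. By \eqref{nonchar}, $\Gamma_0$ cannot reduce to a point. We call $S$ of class $C^{r,1}$ if $\alpha\in C^{r,1}(\overline\Omega)$. (It is enough that $M$ and $\partial S$ have this smoothness, since \eqref{nonchar} survives a $C^1$-small change of $\alpha$.)

\medskip
{\bf Curvature assumptions}\quad Throughout the paper,
\begin{equation}\label{curv}
\kappa<0\quad\text{on }S\cup\Gamma_0,\qquad \kappa=0\ \text{ and }\ D\kappa\ne0\quad\text{on }\Gamma_b .
\end{equation}
If $S$ is only $C^{2,1}$, then $D\kappa$ is defined almost everywhere, and its values on $\Gamma_b$ are understood as limits from $S$. This continuity at $\Gamma_b$ is also used in \cite[Section 2]{CY}, and it is automatic for $C^{3,1}$ surfaces.

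\begin{thm}\label{t1}
Let $m\ge1$ and let $S$ be of class $C^{m+1,1}$. For every $U\in W^{m+1,2}(S,T^2_{\sym}S)$, equation \eqref{strain} has a solution $y=W+w\n$ with
\begin{equation}\label{main}
\|W\|_{W^{m+1,2}(S,TS)}+\|w\|_{W^{m,2}(S)}\le C\|U\|_{W^{m+1,2}(S,T^2_{\sym}S)},
\end{equation}
where $C$ depends only on $S$ and $m$. The same solution satisfies \eqref{main} for every $m$ for which the hypotheses hold.
\end{thm}

This is \cite[Theorem 1.1]{CY}. For $m=1$ the estimate is printed there with the weaker $W^{2,1}$ norm of $W$.

Let $\V$ be the space of infinitesimal isometries in $W^{2,2}(S,\R^3)$, and let $C^m_B$ be the space of maps $S\to\R^3$ with bounded continuous derivatives up to order $m$.

\begin{thm}\label{t2}
If $m\ge0$ and $S$ is of class $C^{m+3,1}$, then $\V\cap C^m_B$ is dense in $\V$ for the $W^{2,2}$ norm.
\end{thm}

\begin{thm}\label{t3}
Let $m\ge1$, let $S$ be of class $C^{4m,1}$, and let $y\in\V\cap C^{4m-2}_B$. There are maps $z_\ep$, bounded in $C^2_B$ as $\ep\to0$, such that $y_\ep=\mathrm{id}+\ep y+\ep^2z_\ep$ is an $m$th order infinitesimal isometry:
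\[
\|\nabla^Ty_\ep\nabla y_\ep-g\|_{L^\infty}=O(\ep^{m+1}).
\]
\end{thm}

We identify functions on $S$ with functions on $\Omega$, and tensors with their components in the coordinates $(t,s)$. We write $H^j=W^{j,2}(\Omega)$, with norm $\|\cdot\|_j$, and $|\cdot|_j$ for the norm of $H^j(\T)$.

\section{An a priori estimate up to the zero curvature curve}

Let $m\ge1$ and $\beta,c,h,k\in W^{m,\infty}(\Omega)$, and put $X=\partial_s-\beta\partial_t$. We study the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
v_s-\beta v_t+kq=f_1&\text{in }\Omega,\\
q_s+(cv_t-\beta q)_t+hv=f_2&\text{in }\Omega,\\
v=v_0,\quad q=q_0&\text{at }s=0,
\end{cases}
\end{equation}
assuming that, for some constants $\delta,L>0$,
\begin{equation}\label{hyp}
c\ge\delta,\qquad k>0,\qquad Xk\le Lk-\delta\quad\text{a.e. in }\Omega .
\end{equation}
Note that $k$ may vanish at $s=b$. If $(v,q)\in H^1\times L^2$ and $f_2\in L^2$, the second equation gives
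\[
q\in H^1((0,b);H^{-1}(\T))\subset C([0,b];H^{-1}(\T)),
\]
so the initial conditions make sense.

\begin{thm}\label{cauchy}
Assume \eqref{hyp}. For $f_1\in H^m$, $f_2\in H^{m-1}$, $v_0\in H^m(\T)$ and $q_0\in H^{m-1}(\T)$, problem \eqref{sys} has a solution with
\begin{equation}\label{est}
\|v\|_m+\|q\|_{m-1}\le C\big(\|f_1\|_m+\|f_2\|_{m-1}+|v_0|_m+|q_0|_{m-1}\big).
\end{equation}
The solution can be chosen independently of $m$.
\end{thm}

We first prove the estimate for smooth solutions.

\begin{lem}\label{apriori}
Assume \eqref{hyp}, and let all functions in \eqref{sys} be smooth on $\overline\Omega$. Then \eqref{est} holds, with $C$ depending only on $m,a,b,\delta,L$ and a bound for the $W^{m,\infty}$ norms of $\beta,c,h,k$.
\end{lem}

\begin{proof}
{\bf Step 1.} For fixed $s$ put $N=|v|_m+|q|_{m-1}+|f_1|_m+|f_2|_{m-1}$. For $0\le j\le m-1$ let
\[
P_j=\partial_t^{j+1}v,\qquad Q_j=\partial_t^jq .
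\]
Apply $\partial_t^{j+1}$ to the first equation and $\partial_t^j$ to the second. Dropping the index $j$, we get
\[
XP+(kQ)_t=R_1,\qquad XQ+(cP)_t=R_2,\qquad |R_1|_0+|R_2|_0\le CN .
\]
Indeed, by the Leibniz rule, $R_1$ and $R_2$ contain at most $m$ $t$-derivatives of $v$, $f_1$ and the coefficients, and at most $m-1$ of $q$ and $f_2$. Multiply these equations by $2cP$ and $2kQ$ and add:
\begin{equation}\label{identity}
X(cP^2+kQ^2)+2(ckPQ)_t=(Xc)P^2+(Xk)Q^2+2cPR_1+2kQR_2 .
\end{equation}
Define
\[
\E(s)=\int_\T\Big(v^2+\sum_{j=0}^{m-1}(cP_j^2+kQ_j^2)\Big)dt .
\]
Since $c\ge\delta$ and $k$ is bounded, $|v|_m+|cP|_0+|kQ|_0\le C\E^{1/2}$. The first equation gives $|v_s|_0\le CN$. Integrate \eqref{identity} over $\T$, using $\int X\phi\,dt=\frac{d}{ds}\int\phi\,dt+\int\beta_t\phi\,dt$ and $(Xk)Q^2\le LkQ^2-\delta Q^2$, and sum over $j$. This yields
\[
\E'+\delta|q|_{m-1}^2\le C\E+C\E^{1/2}N .
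\]
Now $N\le C\E^{1/2}+|q|_{m-1}+|f_1|_m+|f_2|_{m-1}$, so Young's inequality gives
\[
\E'+\tfrac\delta2|q|_{m-1}^2\le C\big(\E+|f_1|_m^2+|f_2|_{m-1}^2\big).
\]
By Gronwall's inequality, $\int_0^b(|v|_m^2+|q|_{m-1}^2)\,ds$ is bounded by the square of the right side of \eqref{est}.

{\bf Step 2.} It remains to bound the derivatives that involve $s$. We have
\[
v_s=\beta v_t-kq+f_1,\qquad q_s=(\beta q-cv_t)_t-hv+f_2 .
\]
Differentiate the first formula up to $m-1$ times and the second up to $m-2$ times. Each derivative of $v$ of order $\le m$, or of $q$ of order $\le m-1$, that involves $s$ is then expressed through the data and derivatives of the same kind with fewer $s$-differentiations. Induction on the number of $s$-differentiations gives \eqref{est}.
\end{proof}

{\bf Proof of Theorem \ref{cauchy}.}\quad Fix $\rho\in C_c^\infty(\R\times(0,b))$ with $\rho\ge0$ and $\iint\rho=1$. For $0<\ep<1/2$ set
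\begin{equation}\label{moll}
\phi^\ep(t,s)=\iint\phi\big(t+\ep\tau,(1-\ep)s+\ep\sigma\big)\rho(\tau,\sigma)\,d\tau\,d\sigma .
\end{equation}
This averages $\phi$ over interior points at distance $O(\ep)$ from $(t,s)$. The function $\phi^\ep$ is smooth on $\overline\Omega$, and
\[
\partial_t\phi^\ep=(\phi_t)^\ep,\qquad \partial_s\phi^\ep=(1-\ep)(\phi_s)^\ep .
\]
Hence the operation does not increase $W^{j,\infty}$ norms, and $\phi^\ep\to\phi$ in $H^j$ for $\phi\in H^j$. We have $c^\ep\ge\delta$, and $k^\ep>0$ on the \emph{closed} cylinder. As $\beta$ and $k$ are Lipschitz,
\[
\partial_sk^\ep-\beta^\ep\partial_tk^\ep=(Xk)^\ep+O(\ep)\le Lk^\ep-\delta/2\quad\text{for small }\ep .
\]

In \eqref{sys}, replace the coefficients and $f_1,f_2$ by their averages, and $v_0,q_0$ by partial Fourier sums of order tending to infinity. Since $k^\ep>0$, the first equation can be solved for $q$. The second then becomes a linear equation for $v$ with smooth coefficients and principal part
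\[
(\partial_s-\beta^\ep\partial_t)^2-c^\ep k^\ep\partial_t^2,
\]
with $v$ and $v_s$ prescribed at $s=0$. A linear second order equation that is strictly hyperbolic with respect to $s$ on $\overline\Omega$, with smooth coefficients, right side and Cauchy data, has a solution in $C^\infty(\overline\Omega)$ \cite[Chapter V]{CH}. We thus get smooth solutions $(v_\ep,q_\ep)$, and Lemma \ref{apriori} bounds them uniformly in $\ep$.

Take a subsequence converging weakly in $H^1\times L^2$. The coefficients converge uniformly, so the limit solves both equations. It satisfies \eqref{est} for every admissible $m$, by lower semicontinuity. Finally, $v_\ep$ and $q_\ep$ are bounded in $H^1((0,b);H^{-1}(\T))$, where the trace at $s=0$ is weakly continuous. So the initial conditions hold too. \hfill$\Box$

\section{The rotation field on the degenerated hyperbolic region}

Let $S$ and $U$ be as in Theorem \ref{t1}. The indices $1,2$ refer to $t,s$, and $\alpha_i=\partial_i\alpha$. After reversing $t$ if necessary, $\alpha_t\times\alpha_s=J\n$ with $J>0$. Define
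\begin{equation}\label{coef}
\beta=\frac{\Pi_{12}}{\Pi_{11}},\qquad c=\frac{J}{\Pi_{11}},\qquad h=J\tr_g\Pi,\qquad k=-c\kappa .
\end{equation}
These functions lie in $W^{m,\infty}$, because $\alpha_i,\n\in W^{m+1,\infty}$ and $\Pi_{11}>0$ on $\overline\Omega$.

\begin{lem}\label{sign}
The coefficients \eqref{coef} satisfy \eqref{hyp}.
\end{lem}

\begin{proof}
Clearly $\min c>0$, and $k>0$ for $s<b$. By \eqref{curv}, $\kappa_t=0$ and $\kappa_s>0$ on $\Gamma_b$. Thus $Xk=-cX\kappa-\kappa Xc$ has the limit $-c\kappa_s<0$ at each point of $\Gamma_b$. By compactness, $Xk\le-\delta$ in a collar of $\Gamma_b$ for some $0<\delta\le\min c$. Outside the collar $k$ has a positive lower bound and $Xk$ is bounded, so a large $L$ will do.
\end{proof}

In coordinates, \eqref{strain} reads
\begin{equation}\label{coord}
\ip{\partial_iy}{\alpha_j}+\ip{\partial_jy}{\alpha_i}=2U_{ij}.
\end{equation}
Let $u_1,u_2$ be the tangent vector fields with $\ip{u_i}{\alpha_j}=U_{ij}$. For \emph{any} $\omega:\Omega\to\R^3$, the vectors
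\[
Y_i=u_i+\omega\times\alpha_i
\]
satisfy \eqref{coord} in place of $\partial_iy$. It therefore suffices to find a rotation field $\omega$ for which $Y_1\,dt+Y_2\,ds$ is exact. Put $G=\partial_tu_2-\partial_su_1$, $G_i=\ip{G}{\alpha_i}$ and
\begin{equation}\label{data}
f_1=\frac{G_2-\beta G_1}{J},\qquad f_2=\Big(\frac{G_1}{\Pi_{11}}\Big)_t-\ip{G}{\n}.
\end{equation}
Then $\|u_i\|_{m+1}+\|G\|_m+\|f_1\|_m+\|f_2\|_{m-1}\le C\|U\|_{m+1}$.

\begin{lem}\label{closed}
Let $(v,q)\in H^1\times L^2$ solve the two equations in \eqref{sys}, with \eqref{coef} and \eqref{data}. Set
\begin{equation}\label{omega}
p=cv_t-\beta q-\frac{G_1}{\Pi_{11}},\qquad \omega=v\n+\frac{p\alpha_t+q\alpha_s}{J}.
\end{equation}
Then $\partial_sY_1=\partial_tY_2$.
\end{lem}

\begin{proof}
We compute in $H^{-1}(\Omega)$, where multiplication by Lipschitz functions is allowed. We must show that
\[
Z:=(\omega\times\alpha_t)_s-(\omega\times\alpha_s)_t=\omega_s\times\alpha_t-\omega_t\times\alpha_s
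\]
equals $G$. The second expression gives $\ip{Z}{\alpha_i}=J\ip{\partial_i\omega}{\n}=J(\partial_iv-\ip{\omega}{\partial_i\n})$. For the normal component we use the first expression, together with
\begin{equation}\label{cross}
\omega\times\alpha_t=v\,\n\times\alpha_t-q\n,\qquad \omega\times\alpha_s=v\,\n\times\alpha_s+p\n
\end{equation}
and $\n_t\times\alpha_s+\alpha_t\times\n_s=h\n$. The result is
\begin{align*}
\ip{Z}{\alpha_t}&=Jv_t-\Pi_{11}p-\Pi_{12}q,\\
\ip{Z}{\alpha_s}&=Jv_s-\Pi_{12}p-\Pi_{22}q,\\
\ip{Z}{\n}&=-(p_t+q_s+hv).
\end{align*}
The first line equals $G_1$ by the definition of $p$. Since $\det(\Pi_{ij})=\kappa J^2$, the second line minus $\beta$ times the first is $J(v_s-\beta v_t+kq)=G_2-\beta G_1$. So the second line equals $G_2$. The third equals $\ip{G}{\n}$ by the second equation in \eqref{sys}.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

{\bf Proof of Theorem \ref{t1}.}\quad {\bf Step 1.} We choose the Cauchy data. Let $\eta=\n\times\alpha_t$ and
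\[
A=\int_\T(\eta\otimes\eta+\n\otimes\n)(t,0)\,dt .
\]
If $\ip{A\xi}{\xi}=0$, then $\xi$ is parallel to $\alpha_t(t,0)$ for all $t$. At a maximum of $\ip{\xi}{\alpha(\cdot,0)}$ it is also orthogonal to $\alpha_t$, so $\xi=0$. Hence $A$ is invertible, and we set
\[
\xi=-A^{-1}\int_\T u_1(t,0)\,dt,\qquad v_0=\ip{\xi}{\eta(\cdot,0)},\qquad q_0=-\ip{\xi}{\n(\cdot,0)} .
\]
By the trace theorem, $|v_0|_m+|q_0|_{m-1}\le C|\xi|\le C\|U\|_1$.

{\bf Step 2.} By Lemma \ref{sign}, Theorem \ref{cauchy} provides a solution $(v,q)$ with these data. Define $\omega$ by \eqref{omega}. Then $\|Y_i\|_{m-1}\le C\|U\|_{m+1}$, and $Y_1\,dt+Y_2\,ds$ is closed by Lemma \ref{closed}. Its period $\int_\T Y_1\,dt$ is therefore independent of $s$. Since $v,q\in C([0,b];H^{-1}(\T))$, we may evaluate it at $s=0$. By \eqref{cross} it equals
\[
\int_\T(u_1+v_0\eta-q_0\n)(t,0)\,dt=\int_\T u_1(t,0)\,dt+A\xi=0 .
\]
So there is $y$ on $\Omega$, with mean zero, such that $\partial_iy=Y_i$. It solves \eqref{coord} and does not depend on $m$. Poincar\'e's inequality gives $\|y\|_m\le C\|U\|_{m+1}$, which also bounds $w=\ip{y}{\n}$.

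{\bf Step 3.} The components $W_i=\ip{y}{\alpha_i}$ gain one derivative. Indeed,
\begin{equation}\label{e}
e_{ij}(W):=\tfrac12(\partial_iW_j+\partial_jW_i)=U_{ij}+\ip{y}{\partial_i\partial_j\alpha}
\end{equation}
is bounded in $H^m$ by $C\|U\|_{m+1}$, and
\begin{equation}\label{korn}
\partial_i\partial_jW_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}.
\end{equation}
This proves \eqref{main}. \hfill$\Box$

\medskip
For the density theorem we use Friedrichs' commutator lemma \cite{F44}, adapted to the averages \eqref{moll}.

\begin{lem}\label{fried}
If $B\in W^{3,\infty}(\Omega)$ and $\phi\in H^2$, then $\ep\phi^\ep$ and $B\phi^\ep-(B\phi)^\ep$ tend to $0$ in $H^3$.
\end{lem}

\begin{proof}
This is clear for smooth $\phi$. By density, it suffices to bound both $H^3$ norms by $C\|\phi\|_2$ for smooth $\phi$, uniformly in $\ep$. Moving a derivative onto $\rho$ costs a factor $C/\ep$, which gives the first bound. For the second, the Leibniz rule leaves only terms $B(\partial_i\psi)^\ep-(B\partial_i\psi)^\ep$ to estimate in $L^2$, where $\psi$ is a second derivative of $\phi$. Integrate by parts in \eqref{moll}. The factor $C/\ep$ is now compensated by the oscillation $O(\ep)$ of $B$ over the points averaged, so these terms are at most $C\|\psi\|_0$.
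\end{proof}

{\bf Proof of Theorem \ref{t2}.}\quad Since $H^2\subset C^0(\overline\Omega)$, we may assume $m\ge1$. Let $y\in\V$ and $\zeta=(W_1,W_2,w)\in H^2$. By \eqref{e}, the strain of any displacement has the form $e(W)+B\zeta$, with a fixed matrix $B\in W^{m+2,\infty}\subset W^{3,\infty}$. For $y$ this expression vanishes, so $W_i\in H^3$ by \eqref{korn}.

Let $y_\ep\in W^{m+3,\infty}\subset H^4$ be the displacement with components $\zeta^\ep$. Then $y_\ep\to y$ in $H^2$, and
\[
\sym\nabla y_\ep=\big[e(W^\ep)-e(W)^\ep\big]+\big[B\zeta^\ep-(B\zeta)^\ep\big].
\]
The entries of the first bracket are constant multiples of $\ep(\partial_sW_i)^\ep$. Hence $\sym\nabla y_\ep\to0$ in $H^3$ by Lemma \ref{fried}.

Choose $\tilde y_\ep\in C^\infty(\overline\Omega,\R^3)$ with $\|\tilde y_\ep-y_\ep\|_4\le\ep$. By \eqref{coord}, $U_\ep=\sym\nabla\tilde y_\ep$ lies in $H^{m+3}$ and tends to $0$ in $H^3$. Theorem \ref{t1}, with the indices $2$ and $m+2$, gives $z_\ep\in H^{m+2}$ with $\sym\nabla z_\ep=U_\ep$ and $\|z_\ep\|_2\le C\|U_\ep\|_3$. As $H^{m+2}\subset C^m(\overline\Omega)$, the maps $\tilde y_\ep-z_\ep$ belong to $\V\cap C^m_B$, and they converge to $y$ in $H^2$. \hfill$\Box$

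\medskip
{\bf Proof of Theorem \ref{t3}.}\quad We follow the induction of \cite{HLP,CY}, but in Sobolev spaces, so that the $C^m_B$ estimates of \cite[Corollary 1.1]{CY} are not needed. For $m=1$ take $z_\ep=0$. For $m\ge2$ put $y^{(1)}=y\in H^{4m-2}$, and for $l=2,\dots,m$ solve successively
\[
\sym\nabla y^{(l)}=-\frac12\sum_{j=1}^{l-1}\nabla^Ty^{(j)}\nabla y^{(l-j)} .
\]
If $y^{(j)}\in H^{4m-2j}$ for $j<l$, the right side is a symmetric tensor in the algebra $H^{4m-2l+1}$. Theorem \ref{t1} then gives $y^{(l)}\in H^{4m-2l}\subset H^4\subset C^2(\overline\Omega)$. Set $z_\ep=\sum_{l=2}^m\ep^{l-2}y^{(l)}$. Then $\nabla^Ty_\ep\nabla y_\ep-g$ is a polynomial in $\ep$ with bounded coefficients, and those of $\ep^0,\dots,\ep^m$ vanish. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{CY} L.-B. Chen and P.-F. Yao, Strain tensors and matching property on degenerated hyperbolic surfaces, arXiv:2107.09269.
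\bibitem{CY1} L.-B. Chen and P.-F. Yao, Strain tensors and matching property on surfaces with the Gauss curvature changing sign, arXiv:2111.15189.
\bibitem{CY2} L.-B. Chen and P.-F. Yao, Rigidity of strain tensors for surfaces with mixed type and applications to shell theory, arXiv:2606.15814.
\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, New York, 1962.
\bibitem{F44} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.
\bibitem{F58} K. O. Friedrichs, Symmetric positive linear differential equations, Comm. Pure Appl. Math. 11 (1958), 333--418.
\bibitem{HH} Q. Han and J.-X. Hong, \emph{Isometric Embedding of Riemannian Manifolds in Euclidean Spaces}, Math. Surveys Monogr. 130, Amer. Math. Soc., Providence, 2006.
\bibitem{HLP} P. Hornung, M. Lewicka and M. R. Pakzad, Infinitesimal isometries on developable surfaces and asymptotic theories for thin developable shells, J. Elasticity 111 (2013), 1--19.
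\bibitem{LMP} M. Lewicka, M. G. Mora and M. R. Pakzad, The matching property of infinitesimal isometries on elliptic surfaces and elasticity of thin shells, Arch. Ration. Mech. Anal. 200 (2011), 1023--1050.
\bibitem{Lin} C.-S. Lin, The local isometric embedding in $\R^3$ of two-dimensional Riemannian manifolds with Gaussian curvature changing sign cleanly, Comm. Pure Appl. Math. 39 (1986), 867--887.
\bibitem{Ol} O. A. Oleinik, On the Cauchy problem for weakly hyperbolic equations, Comm. Pure Appl. Math. 23 (1970), 569--586.
\bibitem{Yao} P.-F. Yao, Linear strain tensors on hyperbolic surfaces and asymptotic theories for thin shells, arXiv:1708.07202.
\end{thebibliography}

\end{document}
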